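# The Worst-Case Efficiency of Measures of Dispersion and Spread

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1976, Bickel and Lehmann suggested that a robust measure of dispersion cannot have its asymptotic efficiency, relative to the standard deviation, bounded away from zero. This conjecture is proved for arbitrary asymptotically normal estimators, and it is shown to hold already on the contaminated normal family. The amount of robustness that is compatible with a given efficiency bound is then determined. For $0<p<2$, and among measures that are continuous along mixtures, a measure with efficiency at least $p^2/4$ can be finite at a given distribution if and only if the tails of that distribution are $O(t^{-p})$. Explicit measures of spread attaining the constant $p^2/4$, without any symmetry assumption, are obtained by adapting the representation of the distance variance as the second moment of a central spacing.

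## 1. Introduction

Efficiency bounds that hold over all distributions are a classical argument in favor of robust procedures. The Wilcoxon test has efficiency at least $0.864$ with respect to the $t$-test [9], and the efficiency of a trimmed mean with respect to the mean is also bounded away from zero [2].

Bickel and Lehmann [3] sought a counterpart for scale. They found that the efficiency of a trimmed standard deviation has no positive lower bound, even over Tukey's contaminated normal distributions [18]. They did obtain positive bounds, over symmetric distributions, for the power deviations $(\mathbb E|X|^p)^{1/p}$ with $p<2$, for which the constant is $p^2/4$. These functionals are not robust, however. The abstract of [3] concludes that "a positive bound to the efficiency may be incompatible with robustness." We call this statement the *Bickel–Lehmann conjecture*.

Subsequent work includes the extension of their framework to asymmetric distributions [4], limit theory for the resulting estimators [8, 13, 17], and efficiency comparisons at particular distributions [5, 6]. Trade-offs between variance and robustness in parametric models have recently been studied in [12, 16]. We know of no earlier proof or disproof of the conjecture.

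Write $\mathcal P_4$ for the class of nondegenerate distributions on $\mathbb R$ with finite fourth moment. For $X\sim F\in\mathcal P_4$ with mean $\mu$ and variance $\sigma^2$, put
$$
\kappa=\mathbb E(X-\mu)^4/\sigma^4,\qquad k=\sqrt{\kappa-1}.
$$
A *scale functional* is a map $\tau(F)=\tau(X)\in[0,\infty]$ such that $\tau(bX)=|b|\tau(X)$ for $b\ne0$. Following [3, 4], it is called

- **(D)** a *measure of dispersion* if it is defined on the distributions symmetric about $0$, and $\tau(X)\le\tau(\tilde X)$ whenever $|X|$ is stochastically smaller than $|\tilde X|$;
- **(S)** a *measure of spread* if it is defined on all distributions, is translation invariant, and $\tau(F)\le\tau(G)$ whenever $F^{-1}(v)-F^{-1}(u)\le G^{-1}(v)-G^{-1}(u)$ for all $0<u\le v<1$.

A functional is *robust* if it is continuous under weak convergence [7]. We call it *regular* if $t\mapsto\tau((1-t)F+tG)$ is continuous on $[0,1]$ for all $F,G\in\mathcal P_4$ in its domain. Every robust functional is regular, and so are the standard deviation, the power deviations above, and Gini's mean difference.

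Scale estimators are compared through their standardized asymptotic variances [3]. For the empirical standard deviation this variance is $k^2/4$. We say that $\tau$ has *efficiency at least $p^2/4$* on a class $\mathcal C\subset\mathcal P_4$ if $0<\tau<\infty$ on $\mathcal C$ and there are estimators $\tau_n$ such that, for i.i.d. samples from each $F\in\mathcal C$,
$$
\sqrt n\Big(\frac{\tau_n}{\tau(F)}-1\Big)\xrightarrow{d}N(0,v(F)),\qquad v(F)\le\frac{k^2}{p^2}. \tag{1.1}
$$
If no class is named, $\mathcal C$ consists of all members of $\mathcal P_4$ in the domain of $\tau$. The estimators need not be of plug-in type, and no uniformity in $F$ is required.

In this paper, we prove the conjecture and then its sharp quantitative form. For a regular measure of dispersion or spread, (1.1) forces a Markov inequality of order $p$. Conversely, there are measures satisfying (1.1) that are finite at every distribution which this inequality permits.

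Our constructions start from an idea of Edelmann, Richards, and Vogel [5]. They proved that, if $\mathbb E|X|<\infty$, the distance variance satisfies
$$
\mathcal V^2(X)=\tfrac23\,\mathbb E(X_{3:4}-X_{2:4})^2=8\iint_{x<y}F(x)^2(1-F(y))^2\,dx\,dy. \tag{1.2}
$$
A central spacing respects the ordering in (S), and it is large only if several observations are large. Hence the moment requirement can be lowered by raising tail probabilities to a power, while the functional remains quadratic in the data. We will see that this quadratic behavior protects the efficiency when $k$ is small.

Section 2 contains the proof of the conjecture in outline and the Markov inequality. In Section 3, we introduce a family of central-spacing functionals and derive their limit theory. Section 4 gives variance inequalities valid throughout $\mathcal P_4$, and in Section 5 we use them to construct the optimal measures. A discussion follows in Section 6, and complete proofs are collected in Appendix A.

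## 2. Consequences of an efficiency bound

We begin with an integrated information inequality. Its underlying idea, that superefficiency is confined to negligible sets, is due to Le Cam [14] and Bahadur [1]. The version below does not require the estimated quantity to be differentiable.

**Lemma 2.1.** *Let $P_t=(1-t)P_0+tP_1$, let $0\le a<b\le1$, and let $\theta:[a,b]\to\mathbb R$ and $w:(a,b)\to[0,\infty)$ be continuous. Suppose that there are statistics $\theta_n$ such that, for i.i.d. samples from each $P_t$, $a<t<b$,*
$$
\sqrt n(\theta_n-\theta(t))\xrightarrow{d}N(0,v(t)),\qquad v(t)\le t(1-t)w(t)^2.
$$
*Then $|\theta(b)-\theta(a)|\le\int_a^bw(t)\,dt$.*

Let $G\in\mathcal P_4$ be symmetric about $0$, and consider the mixtures
$$
G_{t,\lambda}=(1-t)G+tG(\cdot/\lambda),\qquad 0\le t\le1,\quad\lambda\ge1. \tag{2.1}
$$
For $G=N(0,1)$ this is Tukey's family. The kurtosis of $G_{t,\lambda}$ is at most $\kappa(G)/t$, whatever the value of $\lambda$. Lemma 2.1 therefore limits the change of $\log\tau(G_{t,\lambda})$ between $t=1$ and $t=\varepsilon$, uniformly in $\lambda$.

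**Theorem 2.2.** *Let $p>0$. Let $\tau$ be a scale functional that is continuous in $t$ on the family (2.1) and has efficiency at least $p^2/4$ on that family. Then*
$$
\tau(G_{\varepsilon,\lambda})\ge\lambda\,\tau(G)\,(\varepsilon/4)^{\sqrt{\kappa(G)}/p},\qquad0<\varepsilon<1,\quad\lambda\ge1.
$$

Thus any positive fraction of contamination can make $\tau$ arbitrarily large. This settles the conjecture.

**Corollary 2.3.** *No robust scale functional has efficiency bounded away from zero on Tukey's family. In particular, no robust measure of dispersion or spread has a positive efficiency bound.*

Under (D) or (S) more can be said. Let $R$ take the values $\pm1$ with equal probabilities.

**Theorem 2.4.** *Let $\tau$ be a regular measure of dispersion or spread with efficiency at least $p^2/4$, where $p>0$. Then $p\le2$, and the following hold for every $X$ in the domain of $\tau$ and every $t>0$.*

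*(i) In case (D),*
$$
\mathbb P(|X|\ge t)\le\Big(\frac{\tau(X)}{t\,\tau(R)}\Big)^p.
$$

*(ii) In case (S), with $M$ a median of $X$,*
$$
\mathbb P(|X-M|\ge t)\le86\,\Big(\frac{2\,\tau(X)}{t\,\tau(R)}\Big)^p.
$$

The rest of the paper shows that these tail restrictions cannot be strengthened for any $p\in(0,2)$.

## 3. The central-spacing functional and its empirical version

From now on, $0<p<2$ and $m=2/p>1$. We write $X'$ for an independent copy of $X$, and set
$$
Y=(X-X')^2,\qquad S(y)=\mathbb P(Y>y).
$$
Two natural measures of spread, taken with their usual estimators, fail to attain the constant in Theorem 2.4.

**Example 3.1.** For $p<1$, the efficiency of $(\mathbb E|X-X'|^p)^{1/p}$ has infimum $0$ over $\mathcal P_4$. The cause is the behavior of the kernel at nearly tied observations.

**Example 3.2.** The distance standard deviation $\mathcal V$ is finite under first moments, but its efficiency has infimum at most $25/112<1/4$. The cause is that (1.2) raises the two tail probabilities to a power separately.

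We therefore keep the squared central spacing of (1.2), but merge the two tails first. For an integer $m$, let $Z_1,\dots,Z_m$ be independent copies of $X-X'$. The central spacing of the $2m$ points $\pm Z_1,\dots,\pm Z_m$ is $D=2\min_i|Z_i|$, and $\frac14\mathbb ED^2$ equals
$$
T_m(X)=\int_0^\infty S(y)^m\,dy. \tag{3.1}
$$
We take (3.1) as the definition for all real $m>1$. At $m=1$ it would give $2\sigma^2$. Up to normalization, $\sqrt{T_m}$ is the Lorentz $L^{p,2}$ quasi-norm of $X-X'$.

**Proposition 3.3.** *The functional $\sqrt{T_m}$ is a regular measure of spread, and $T_m\le m(\mathbb E|X-X'|^p)^m$. On $\mathcal P_4$,*
$$
T_m\ge\sigma^2\Big(\frac2{k^2+4}\Big)^{m-1}. \tag{3.2}
$$

For a sample $X_1,\dots,X_n$, let $S_n(y)$ be the proportion of pairs $i<j$ with $(X_i-X_j)^2>y$. Let $Y_{(1)}\le\dots\le Y_{(N)}$, $N=\binom n2$, be the ordered squared differences, and put $Y_{(0)}=0$. The empirical version of $T_m$ is a weighted sum of their spacings,
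$$
T_{m,n}=\int_0^\infty S_n(y)^m\,dy=\sum_{j=1}^N\Big(1-\frac{j-1}N\Big)^m\big(Y_{(j)}-Y_{(j-1)}\big).
$$
This is a generalized $L$-statistic in the sense of Serfling [17]. Limit theorems for such statistics appear in [8, 13, 17]. We give a direct argument because we need every $F\in\mathcal P_4$, including those with atoms.

Let $\mathcal K$ be the class of nonzero functions $f(y)=\int_0^y\omega(z)\,dz$ with $\omega:(0,\infty)\to[0,1]$ nonincreasing. For $f\in\mathcal K$, define
$$
g_f(x)=\mathbb Ef\big((x-X')^2\big),\qquad\ell_f(x)=2\Big(\frac{g_f(x)}{\mathbb Ef(Y)}-1\Big).
$$

**Theorem 3.4.** *Let $F\in\mathcal P_4$ and $f(y)=\int_0^yS(z)^{m-1}dz$. Then $f\in\mathcal K$, $\mathbb Ef(Y)=T_m$, and*
$$
\frac{T_{m,n}}{T_m}-1=\frac mn\sum_{i=1}^n\ell_f(X_i)+o_P(n^{-1/2}).
$$

## 4. Inequalities between asymptotic variances

Write $\|\cdot\|$ for the $L^2$ norm of a random variable, $\operatorname{sd}$ for its standard deviation, and $\operatorname{cv}(W)=\operatorname{sd}(W)/\mathbb EW$. When the center is known, the following classical type of inequality suffices; compare [3, 15].

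**Lemma 4.1.** *If $W\ge0$, $0<\mathbb EW^2<\infty$, and $f\in\mathcal K$, then $\operatorname{cv}(f(W))\le\operatorname{cv}(W)$.*

For measures of spread we need a version for pairwise differences. If $f(y)=y$, then $\ell_f(x)=(x-\mu)^2/\sigma^2-1$ and $\|\ell_f(X)\|=k$. The next theorem bounds the effect of replacing the identity by any member of $\mathcal K$.

**Theorem 4.2.** *For all $F\in\mathcal P_4$ and $f\in\mathcal K$,*
$$
\|\ell_f(X)\|\le\min\Big\{k+17,\ \frac{16\,k\,\sigma^2}{\mathbb Ef(Y)}\Big\}.
$$

The coefficient of $k$ in the first bound is exactly one, which will produce the sharp constant. The second bound vanishes with $k$. It relies on $f$ being Lipschitz in the *squared* difference, the property that fails in Example 3.1.

**Corollary 4.3.** *The measure $\sqrt{T_m}$ has a positive efficiency bound. Its standardized asymptotic variance is at most $p^{-2}\min\{k+17,\ 18(5/2)^{m-1}k\}^2$.*

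## 5. Measures attaining the optimal bound

By Corollary 4.3, the variance of $\sqrt{T_{m,n}}$ can exceed the bound in (1.1) only by a term of lower order as $k\to\infty$. The standard deviation meets that bound with room to spare. We combine the two by a power mean of negative order, which is finite as soon as one of its arguments is finite. We use the conventions $1/0=\infty$ and $1/\infty=0$.

**Proposition 5.1.** *Let $\sqrt T$ be a regular measure of spread, finite on $\mathcal P_4$, let $\widehat T_n$ be estimators of $T$, and let $0<\gamma\le1$. Suppose that, for every $F\in\mathcal P_4$,*

*(a) $T\ge\gamma\,\sigma^2\big(2/(k^2+4)\big)^{m-1}$;*

*(b) $\widehat T_n/T-1=\frac mn\sum_i\ell_f(X_i)+o_P(n^{-1/2})$ for some $f\in\mathcal K$, depending on $F$, with $\mathbb Ef(Y)\ge T$.*

*Then*
$$
\tau=\big(\sigma^{-\alpha}+\eta\,T^{-\alpha/2}\big)^{-1/\alpha},\qquad\alpha=\frac1{m-1},\quad\eta=\frac{(m-1)\gamma^{\alpha+1}}{m\,3^{m+2}}, \tag{5.1}
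$$
*is a regular measure of spread with efficiency at least $p^2/4$, and $\tau\le\eta^{-1/\alpha}\sqrt T$.*

Let $\tau_p$ denote (5.1) with $T=T_m$ and $\gamma=1$. For instance,
$$
\frac1{\tau_1(X)}=\frac1{\sigma(X)}+\frac1{162\sqrt{\mathbb E\min(Z_1^2,Z_2^2)}}.
$$

**Theorem 5.2.** *Among regular measures of spread that are finite whenever $\mathbb E|X|^p<\infty$, the largest possible efficiency bound is $p^2/4$. It is attained by $\tau_p$.*

It remains to reach tails of exact order $t^{-p}$, at which (3.1) diverges logarithmically. Observe that $T_m^{1/m}$ is the $L^m(dy/y)$ norm of $y^{1/m}S(y)$. We replace $S(y)$ by its average over $[0,y]$, and the $L^m$ norm by a Luxemburg norm that is finite on bounded functions:
$$
B(y)=y^{1/m-1}\int_0^yS(z)\,dz,\qquad
\Lambda=\inf\Big\{\lambda>0:\int_0^\infty\Big(\frac{B(y)}\lambda-1\Big)_+^2\frac{dy}y\le1\Big\}. \tag{5.2}
$$
Put $T_m^*=\Lambda^m$, and estimate it by substituting $S_n$ for $S$.

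**Proposition 5.3.** *The functional $T_m^*$ satisfies the hypotheses of Proposition 5.1 with $\gamma=6^{-m}$, and*
$$
\Lambda\le\frac m{m-1}\,\sup_{t>0}t^p\,\mathbb P(|X-X'|>t). \tag{5.3}
$$

We can now state the complete trade-off.

**Theorem 5.4.** *Let $0<p<2$. For any random variable $X$, the following are equivalent:*

*(i) some regular measure of spread with efficiency at least $p^2/4$ is finite at $X$;*

*(ii) $\sup_{t>0}t^p\,\mathbb P(|X|>t)<\infty$.*

*A single measure serves for all $X$ satisfying (ii). The same assertions hold for measures of dispersion and $X$ symmetric about $0$.*

For example, a regular measure of spread that is finite at the Cauchy distribution can guarantee an efficiency of $1/4$, and no more.

## 6. Discussion

Theorem 2.2 indicates why scale behaves differently from location. When two components of a mixture are moved apart, the variance of the sample mean grows with their distance, which leaves room for a robust functional to pass quickly from one component to the other. When two components with fixed weights are separated in scale, the standardized variance of the standard deviation stays bounded, and no such room is available.

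Regularity is an assumption in Theorems 2.4, 5.2, and 5.4. It is no restriction in Corollary 2.3, since robustness implies it. Our estimators of dispersion treat the center of symmetry as known, whereas our estimators of spread need no center.

The constant $p^2/4$ and the tail condition in Theorem 5.4 are exact. The other constants have not been optimized, and with our value of $\eta$ the measure $\tau_p$ is meant to establish attainability rather than to be used as it stands. We have not determined the best efficiency bound on smaller classes, such as the unimodal distributions.

## Appendix A. Proofs

We use two results of Hoeffding [10]. If $U_n$ is the $U$-statistic of a symmetric, square-integrable kernel $h(x,x')$, then
$$
\operatorname{Var}U_n\le\frac2n\operatorname{Var}h,\qquad
U_n-\mathbb Eh=\frac2n\sum_{i=1}^n\big(\mathbb E[h(X_i,X')\mid X_i]-\mathbb Eh\big)+o_P(n^{-1/2}). \tag{A.1}
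$$
Lemma 2.1 will always be applied to $\theta(t)=\log\tau(P_t)$. By the delta method, (1.1) provides estimators of $\theta(t)$ with asymptotic variance at most $k^2/p^2$.

**Proof of Lemma 2.1.** By continuity of $\theta$, we may shrink the interval so that $0<a<b<1$ and the hypotheses hold on all of $[a,b]$. It suffices to prove that $|\theta(b)-\theta(a)|\le L(b-a)$ for every $L>\max_{[a,b]}w$. The lemma then follows by applying this bound on the intervals of a partition and passing to the limit of Riemann sums.

Let $s_t=\sqrt{t(1-t)}$, and let $\Phi$ be the standard normal distribution function. Let $E_j$ be the set of $t\in[a,b]$ such that, for both signs and all $n\ge j$,
$$
P_t^n\big(\pm\sqrt n(\theta_n-\theta(t))\ge Ls_t\big)\le\Phi(-1)-1/j.
$$
Since $v(t)<L^2s_t^2$, the sets $E_j$ increase to $[a,b]$.

For distinct $t,t'\in[a,b]$, consider testing $P_t$ against $P_{t'}$ with
$$
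n=\big\lceil(s_t+s_{t'})^2/(t-t')^2\big\rceil
$$
observations. A sample from $P_t$ can be generated from $n$ Bernoulli$(t)$ labels by a randomization that does not depend on $t$. Hence the sum of the two error probabilities of any test is at least the minimal such sum in the Bernoulli experiment. By the Neyman–Pearson lemma, that minimum is attained by thresholding the number of successes.

As $|t-t'|\to0$, we have $\sqrt n|t-t'|/s_t\to2$ and $s_{t'}/s_t\to1$, uniformly on $[a,b]$. By the Berry–Esseen theorem, the minimum therefore tends uniformly to
$$
\min_z\{1-\Phi(z)+\Phi(z-2)\}=2\Phi(-1).
$$
Choose $\delta_j>0$ so that $|t-t'|<\delta_j$ implies both that $n\ge j$ and that every test has error sum greater than $2\Phi(-1)-2/j$.

Suppose that $t,t'\in E_j$, $|t-t'|<\delta_j$, and $\theta(t')-\theta(t)>L|t-t'|$. Then
$$
\theta(t)+Ls_t/\sqrt n<\theta(t')-Ls_{t'}/\sqrt n.
$$
The test that rejects $P_t$ when $\theta_n\ge\theta(t)+Ls_t/\sqrt n$ thus has error sum at most $2\Phi(-1)-2/j$, a contradiction. Hence $|\theta(t)-\theta(t')|\le L|t-t'|$ for all $t,t'\in E_j$ with $|t-t'|<\delta_j$.

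Partitioning $[a,b]$ into intervals shorter than $\delta_j$ shows that $\theta(E_j)$ has Lebesgue outer measure at most $L(b-a)$. Lebesgue outer measure is continuous along arbitrary increasing sequences of sets, so the same bound holds for $\theta([a,b])$. By the intermediate value theorem, this set contains an interval of length $|\theta(b)-\theta(a)|$. ∎

**Proof of Theorem 2.2.** The mixtures have mean zero, and $\lambda\ge1$, so
$$
\kappa(G_{t,\lambda})=\kappa(G)\frac{1-t+t\lambda^4}{(1-t+t\lambda^2)^2}\le\frac{\kappa(G)\lambda^2}{1-t+t\lambda^2}\le\frac{\kappa(G)}t.
$$
Since $\tau(G_{1,\lambda})=\lambda\tau(G)$, Lemma 2.1 gives
$$
\log\frac{\lambda\tau(G)}{\tau(G_{\varepsilon,\lambda})}\le\frac{\sqrt{\kappa(G)}}p\int_\varepsilon^1\frac{dt}{t\sqrt{1-t}}.
$$
The integral equals $\log\big((1+\sqrt{1-\varepsilon})^2/\varepsilon\big)$, which is at most $\log(4/\varepsilon)$. ∎

**Proof of Corollary 2.3.** A robust functional is continuous in $t$ on (2.1). Suppose it has a positive efficiency bound, and let $\varepsilon_j\downarrow0$. By Theorem 2.2, we can choose $\lambda_j$ with $\tau(G_{\varepsilon_j,\lambda_j})\to\infty$. But $G_{\varepsilon_j,\lambda_j}\to G$ in total variation and $\tau(G)<\infty$, which contradicts robustness. ∎

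**Proof of Theorem 2.4.** Let $G$ in (2.1) be the law of $R$, and let $\lambda>1$. At $G_{s,\lambda}$,
$$
k=\frac{(\lambda^2-1)\sqrt{s(1-s)}}{1-s+s\lambda^2}.
$$
Lemma 2.1 on $[0,1]$ gives $\log\lambda\le p^{-1}\log\lambda^2$. Hence $p\le2$.

(i) Let $R_s$ equal $0$ with probability $1-s$, and each of $\pm1$ with probability $s/2$. Its kurtosis is $1/s$, so Lemma 2.1 applies with $w(s)=1/(ps)$. It gives $\tau(R_\varepsilon)\ge\varepsilon^{1/p}\tau(R)$ for $0<\varepsilon\le1$. If $\varepsilon=\mathbb P(|X|\ge t)>0$, then $|tR_\varepsilon|$ is stochastically smaller than $|X|$. Therefore $\tau(X)\ge t\varepsilon^{1/p}\tau(R)$.

(ii) A distribution on $[0,1]$ with atoms $\pi_0,\pi_1>0$ at $0$ and $1$ has $\sigma^2\ge\max\{\pi_0\mu^2,\pi_1(1-\mu)^2\}$. Consequently,
$$
\kappa\le\frac{\max\{\mu^2,(1-\mu)^2\}}{\sigma^2}\le\max\{1/\pi_0,1/\pi_1\}. \tag{A.2}
$$
Let $\varepsilon=\mathbb P(X\ge M+t)$, so that $\varepsilon\le1/2$, and suppose that $\varepsilon>0$. Let $Z$ be $(X-M)/t$ clipped to $[0,1]$. Clipping does not increase quantile differences, so $\tau(Z)\le\tau(X)/t$. The law of $Z$ is $H_\varepsilon$, where $H_s=(1-s)H+s\delta_1$ and $H$ is a distribution on $[0,1)$ with an atom of mass at least $1/2$ at $0$.

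Put $s_0=\max(\varepsilon,1/3)\le1/2$. For $s\le1/3$, (A.2) gives $\kappa(H_s)\le1/s$. Arguing as in (i), or trivially if $s_0=\varepsilon$, we obtain
$$
\tau(H_\varepsilon)^p\ge(\varepsilon/s_0)\,\tau(H_{s_0})^p\ge2\varepsilon\,\tau(H_{s_0})^p.
$$
Every mixture of $H_{s_0}$ and the Bernoulli$(1/2)$ law has mass at least $1/3$ at each of $0$ and $1$, and so has $k^2\le2$. The value of $\tau$ at the Bernoulli law is $\tau(R)/2$. Lemma 2.1 with $w(s)=\sqrt2/(p\sqrt{s(1-s)})$ yields
$$
\tau(H_{s_0})^p\ge e^{-\pi\sqrt2}\,(\tau(R)/2)^p.
$$
Combining these bounds gives $\varepsilon\le\frac12e^{\pi\sqrt2}\big(2\tau(X)/(t\tau(R))\big)^p$. Add the same bound for $-X$, and note that $e^{\pi\sqrt2}<86$. ∎

**Proof of Example 3.1.** Place masses $\frac12,\frac14,\frac14$ at $0,1-\varepsilon,1+\varepsilon$. Then $(X-\mu)^2=\frac14+O(\varepsilon)$, so $k=O(\varepsilon)$. The function $\mathbb E|x-X'|^p$ equals $\frac12+O(\varepsilon)$ at $x=0$, and $\frac12+\frac14(2\varepsilon)^p+O(\varepsilon)$ at the other two atoms. By (A.1), the standardized asymptotic variance is of exact order $\varepsilon^{2p}$. The efficiency is thus $O(\varepsilon^{2-2p})$. ∎

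**Proof of Example 3.2.** For masses $u,1-u-v,v$ at $-1,0,1$, formula (1.2) gives
$$
\mathcal V^2=4u^2(1-u)^2+4v^2(1-v)^2+8u^2v^2.
$$
Take $u=v/3$ and let $v\to0$. By the delta method for multinomial frequencies, the standardized asymptotic variance of the plug-in estimator of $\mathcal V$ is asymptotic to $(u^3+v^3)/(u^2+v^2)^2=21/(25v)$. Also, $k^2/4\sim3/(16v)$. The efficiency therefore tends to $25/112$. ∎

**Proof of Proposition 3.3.** Translation invariance and scale equivariance are immediate. Write $X-X'=F^{-1}(U)-F^{-1}(U')$ with $U,U'$ independent and uniform. The ordering in (S) then implies the pointwise ordering of the functions $S$, and hence the ordering of $T_m$.

Along a segment $F_t=(1-t)F+tG$ in $\mathcal P_4$, the value $S_t(y)$ is a polynomial in $t$. Moreover, $S_t^m\le S_t\le4S_{1/2}$, which is integrable. Dominated convergence gives regularity.

Let $A=\mathbb EY^{1/m}=\mathbb E|X-X'|^p$. Markov's inequality gives $S(y)\le Ay^{-1/m}$, so
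$$
T_m\le A^{m-1}\int_0^\infty S(y)\,y^{1/m-1}dy=mA^m.
$$
For (3.2), take $\sigma=1$ and put $y_0=(k^2+4)/2$. Then $\mathbb EY=2$ and $\mathbb EY^2=2\kappa+6=4y_0$. Since $(Y-y_0)_+\le Y^2/(4y_0)$,
$$
\int_0^{y_0}S(y)\,dy=\mathbb EY-\mathbb E(Y-y_0)_+\ge1. \tag{A.3}
$$
Jensen's inequality on $[0,y_0]$ now gives $T_m\ge y_0^{1-m}$. ∎

**Proof of Theorem 3.4.** Clearly $f\in\mathcal K$, and $\mathbb Ef(Y)=\int S^{m-1}S=T_m$ by Fubini's theorem. Let $r=\min(m,2)>1$. For $u,s\in[0,1]$,
$$
|u^m-s^m-ms^{m-1}(u-s)|\le C_m|u-s|^r,
$$
where $C_m$ depends only on $m$. By (A.1), $\mathbb E|S_n(y)-S(y)|^r\le(2S(y)/n)^{r/2}$. Since $S(y)\le\min(1,\mathbb EY^2/y^2)$, the function $S^{r/2}$ is integrable. Therefore
$$
T_{m,n}-T_m=m\int_0^\infty S^{m-1}(S_n-S)\,dy+O_P(n^{-r/2}).
$$
The integral is the centered $U$-statistic with kernel $f((x-x')^2)$, which is square integrable because $f(y)\le y$. The assertion follows from (A.1). ∎

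**Proof of Lemma 4.1.** If $y_u\in[0,\infty]$ is the length of the interval $\{\omega>u\}$, then
$$
f(y)=\int_0^1\min(y,y_u)\,du. \tag{A.4}
$$
The inequality $\operatorname{sd}f(W)\le\operatorname{cv}(W)\,\mathbb Ef(W)$ is preserved under such mixtures, by Minkowski's inequality. It is trivial for the components with $y_u\in\{0,\infty\}$. After rescaling $W$, it remains to treat $V=\min(W,1)$.

Let $v_j=\mathbb EV^j$ and $d=\mathbb E(W-V)$. We have $\mathbb P(W>1)\le v_2\le v_1$ and $V(W-V)=W-V$. The Cauchy–Schwarz inequality gives $\mathbb E(W-V)^2\ge d^2/v_1$. Hence
$$
\mathbb EW^2\ge v_2+2d+\frac{d^2}{v_1}\ge v_2\Big(1+\frac d{v_1}\Big)^2=\frac{v_2}{v_1^2}(\mathbb EW)^2.
$$
This is equivalent to $\operatorname{cv}(V)\le\operatorname{cv}(W)$. ∎

**Proof of Theorem 4.2.** *The first bound.* We must show that $2\operatorname{sd}g_f(X)\le(k+17)\mathbb Ef(Y)$. This holds for $f(y)=y$. By (A.4), Minkowski's inequality, and the scale invariance of $k$, it remains to treat $f(y)=\min(y,1)$. Write $g=g_f$ and $\beta=\mathbb Ef(Y)$.

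Let $\psi(x)$ be $x-a$ clipped to $[-1,1]$. By continuity, we can choose $a$ so that $\mathbb E\psi(X)=0$; this is Huber's location functional [11]. Put
$$
W=\psi(X)^2,\qquad w=\mathbb EW>0,\qquad c=\operatorname{cv}(W).
$$
Since $W\le1$, we have $c\le w^{-1/2}$. Since $W=\min((X-a)^2,1)$, Lemma 4.1 also gives
$$
c\le\operatorname{cv}\big((X-a)^2\big)\le\frac{k\sigma^2+2\sigma|\mu-a|}{\sigma^2+(\mu-a)^2}\le k+1. \tag{A.5}
$$

The function $d(x,x')=\min(|x-x'|,1)$ is a metric, with $d(x,a)=|\psi(x)|$ and $g(x)=\mathbb Ed(x,X')^2$. Thus $d(x,X')$ lies between $\big||\psi(x)|-|\psi(X')|\big|$ and $|\psi(x)|+|\psi(X')|$. Squaring and taking expectations gives
$$
|g(x)-\psi(x)^2-w|\le2|\psi(x)|\sqrt w.
$$
Hence $\|g(X)-W-w\|\le2w$, and
$$
\operatorname{sd}g(X)\le cw+2w. \tag{A.6}
$$

Next we compare $w$ with $\beta$. Let $Q=(\psi(X)-\psi(X'))^2$. Then $\mathbb EQ=2w$ and $Q\le\min(Y,4)$, so
$$
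\beta\ge\mathbb E\min(Q,1)\ge\tfrac14\mathbb EQ=w/2. \tag{A.7}
$$
If $r,s\in[0,1]$ and $r+s\ge1$, then $r+s-1\le rs$ and $r+s+1\le2(r+s)$. With $r=|\psi(X)|$ and $s=|\psi(X')|$, it follows that $(Q-1)_+\le2rs(r+s)$. The right side has expectation $4w\,\mathbb E|\psi(X)|\le4w^{3/2}$. Therefore
$$
2w=\mathbb E\min(Q,1)+\mathbb E(Q-1)_+\le\beta+4w^{3/2}. \tag{A.8}
$$
Combining (A.5)–(A.8) with $c\le w^{-1/2}$, we obtain
$$
2\operatorname{sd}g(X)\le c\beta+4cw^{3/2}+4w\le(k+1)\beta+8w\le(k+17)\beta.
$$

*The second bound.* The function $y\mapsto f(\sigma^2y)/\sigma^2$ also belongs to $\mathcal K$, so we may take $\mu=0$ and $\sigma=1$. Then $k=\|X^2-1\|$. Let $\xi$ be the sign of $X$, with $\xi=1$ if $X=0$, and define $\xi'$ from $X'$ in the same way. Since $|X-\xi|\le|X^2-1|$, we have $\|X-\xi\|\le k$ and $|\mathbb E\xi|\le k$. By independence,
$$
\|XX'-\xi\xi'\|\le\|(X-\xi)X'\|+\|\xi(X'-\xi')\|\le2k.
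$$
It follows that
$$
\|Y-(\xi-\xi')^2\|\le\|X^2-1\|+\|X'^2-1\|+2\|XX'-\xi\xi'\|\le6k.
$$
The function $f$ is $1$-Lipschitz, and conditional expectation is a contraction in $L^2$. So $g_f(X)$ is within $L^2$ distance $6k$ of
$$
\mathbb E\big[f((\xi-\xi')^2)\mid X\big]=\tfrac12f(4)(1-\xi\,\mathbb E\xi).
$$
As $f(4)\le4$, this variable has standard deviation at most $2k$. Thus $\operatorname{sd}g_f(X)\le8k$, as required. ∎

**Proof of Corollary 4.3.** By Theorem 3.4, the standardized asymptotic variance is $m^2\|\ell_f(X)\|^2/4=\|\ell_f(X)\|^2/p^2$. Theorem 4.2 gives $\|\ell_f(X)\|\le k+17$, which is at most $18k$ if $k\ge1$. If $k\le1$, Theorem 4.2 and (3.2) give $\|\ell_f(X)\|\le16(5/2)^{m-1}k$. ∎

**Proof of Proposition 5.1.** The expression (5.1) is nondecreasing, continuous, and homogeneous of degree one in $(\sigma,\sqrt T)$. So $\tau$ is a regular measure of spread, positive and finite on $\mathcal P_4$. Dropping the term $\sigma^{-\alpha}$ gives the stated upper bound.

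Define $\tau_n$ by inserting the empirical standard deviation and $\widehat T_n$ into (5.1). Put $\rho=\eta(\sigma^2/T)^{\alpha/2}$. The delta method gives
$$
\frac{\tau_n}\tau-1=\frac1{2n}\sum_{i=1}^n\frac{(X_i-\mu)^2/\sigma^2-1+\rho\,m\,\ell_f(X_i)}{1+\rho}+o_P(n^{-1/2}).
$$
Thus $\tau_n$ is asymptotically normal and, with $L=\|\ell_f(X)\|$,
$$
2\sqrt{v(F)}\le\frac{k+\rho mL}{1+\rho}.
$$
To obtain (1.1), we need the right side to be at most $mk$. This is equivalent to
$$
\rho\,m\,(L-k)\le(m-1)k. \tag{A.9}
$$
By (a), and since $\alpha(m-1)=1$ and $\gamma\le1$,
$$
\rho\le\eta\gamma^{-\alpha/2}\Big(\frac{k^2+4}2\Big)^{1/2}\le\eta\gamma^{-\alpha}\sqrt{5/2}\,\max(k,1).
$$
If $k\ge1$, Theorem 4.2 gives $L-k\le17$. If $k\le1$, it gives $L\le16\gamma^{-1}(5/2)^{m-1}k$, by (a) and $\mathbb Ef(Y)\ge T$. In either case,
$$
\max(k,1)\,(L-k)_+\le17\,\gamma^{-1}3^{m-1}k.
$$
Since $17\sqrt{5/2}<27$, the left side of (A.9) is at most $\eta\,m\,\gamma^{-\alpha-1}3^{m+2}k=(m-1)k$. ∎

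**Proof of Theorem 5.2.** Proposition 3.3 and Theorem 3.4 verify the hypotheses of Proposition 5.1 with $\gamma=1$. Hence $\tau_p$ has efficiency at least $p^2/4$, and it is finite whenever $\mathbb E|X|^p<\infty$.

Conversely, let $\tau$ be a regular measure of spread with efficiency at least $q^2/4$, where $q>p$. Take $p<r<q$ and $\mathbb P(|X|>t)=t^{-r}$ for $t\ge1$. Then $\mathbb E|X|^p<\infty$, but Theorem 2.4(ii) forces $\tau(X)=\infty$. ∎

**Proof of Proposition 5.3.** Replacing $X$ by $bX$ changes $B(y)$ to $|b|^pB(y/b^2)$, and hence $T_m^*$ to $b^2T_m^*$. Also, $\Lambda$ is nondecreasing in $S$. Thus $\sqrt{T_m^*}$ is a measure of spread. If $S(y)\le Cy^{-1/m}$ for all $y$, then $\Lambda\le\sup B\le Cm/(m-1)$, which proves (5.3).

Now let $F\in\mathcal P_4$. We work in the Hilbert space $\mathbb H=L^2((0,\infty),dy/y)$. The functions $b_z(y)=y^{1/m-1}\min(z,y)$ satisfy $\|b_z\|_{\mathbb H}^2=c_mz^{2/m}$, where $c_m<\infty$ because $m>1$. Hence $\mathbb E\|b_Y\|_{\mathbb H}^2<\infty$, and $B=\mathbb Eb_Y$ is a nonzero element of $\mathbb H$. By (A.1), its empirical version $B_n$ satisfies $\mathbb E\|B_n-B\|_{\mathbb H}^2=O(1/n)$.

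The functional $\Psi(b)=\int(b-1)_+^2\,dy/y$ is continuously Fréchet differentiable on $\mathbb H$, with Lipschitz gradient $2(b-1)_+$. For nonzero $b\ge0$ in $\mathbb H$, the function $\lambda\mapsto\Psi(b/\lambda)$ decreases continuously from $\infty$ to $0$, and it decreases strictly while positive. So $\Lambda\in(0,\infty)$ is the unique solution of $\Psi(B/\Lambda)=1$.

Put $q=(B/\Lambda-1)_+$, so that $\langle q,B\rangle>0$. By the implicit function theorem, $\Lambda$ is a continuously differentiable function of $B$, and
$$
\frac{\Lambda_n}\Lambda-1=\frac{\langle q,B_n-B\rangle}{\langle q,B\rangle}+o_P(n^{-1/2}). \tag{A.10}
$$
Along a segment in $\mathcal P_4$, $B$ is an $\mathbb H$-valued polynomial in the mixing weight, so regularity follows as well.

If $q(y)>0$, then $\Lambda<B(y)\le\min(y^{1/m},\,y^{1/m-1}\mathbb EY)$. The set of such $y$ is therefore bounded, and on it
$$
y>T_m^*,\qquad\mathbb E\min(Y,y)=y^{1-1/m}B(y)>T_m^*.
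$$
We may thus normalize $q(y)y^{1/m-2}dy$ to a probability measure $\nu$. The function $f(z)=\int\min(z,y)\,\nu(dy)$ belongs to $\mathcal K$, is proportional to $\langle q,b_z\rangle$, and satisfies $\mathbb Ef(Y)\ge T_m^*$. The leading term of (A.10) is $U_n/\mathbb Ef(Y)-1$, where $U_n$ is the $U$-statistic with kernel $f((x-x')^2)$. Since $T_m^*=\Lambda^m$, condition (b) follows from (A.1).

For (a), take $\sigma=1$. By (A.3), $B\ge(ey_0)^{1/m-1}$ on $[y_0,ey_0]$, an interval of $dy/y$-measure one. Since $\Psi(B/\Lambda)=1$, this forces $\Lambda\ge\frac12(ey_0)^{1/m-1}$. Hence $T_m^*\ge6^{-m}y_0^{1-m}$. ∎

**Proof of Theorem 5.4.** For both kinds of measure, Theorem 2.4 shows that (i) implies (ii).

For the converse in case (S), apply Proposition 5.1 to $T_m^*$. Since $\mathbb P(|X-X'|>t)\le2\,\mathbb P(|X|>t/2)$, the bound (5.3) shows that the resulting measure is finite under (ii).

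In case (D), define $T_m^*$ by (5.2) with $S(y)=\mathbb P(X^2>y)$, and let $S_n$ be the empirical survival function of the $X_i^2$. The proof of Proposition 5.3, with $X^2$ in place of $Y$ and sample means in place of $U$-statistics, shows that $\sqrt{T_m^*}$ is a regular measure of dispersion that is finite under (ii). It also shows that, for some $f\in\mathcal K$,
$$
\frac{\Lambda_n}\Lambda-1=\frac1n\sum_{i=1}^n\Big(\frac{f(X_i^2)}{\mathbb Ef(X^2)}-1\Big)+o_P(n^{-1/2}).
$$
Since $\sqrt{T_m^*}=\Lambda^{1/p}$ and $\mathbb EX=0$, Lemma 4.1 gives
$$
v(F)=\frac{\operatorname{cv}(f(X^2))^2}{p^2}\le\frac{\operatorname{cv}(X^2)^2}{p^2}=\frac{k^2}{p^2}.
$$
This is (1.1). ∎
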